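\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Mod}[1]{\mathrm{Mod}({#1})}
\newcommand{\grp}[1]{\langle{#1}\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\title[Short independent words without the curve complex]{Short independent words in mapping class groups, without the curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mangahas proved that if a finite subset of the mapping class group of a surface $S$ generates a group that is not virtually abelian, then two words in it, of length bounded in terms of $S$, generate a free group of rank two. We prove this using only the classical theory of pseudo-Anosov maps and pure mapping classes. A Markov partition and a counting argument replace the curve complex, its hyperbolicity and acylindricity, and subsurface projections. The power needed for ping-pong comes out quadratic in $\chi(S)$.
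\end{abstract}

\maketitle

\section{Introduction}

\noindent For a finite generating set $A$ of a group $G$, write $b(G,A,n)$ for the number of elements whose word length, or $A$-length, is below $n$. The growth rates of interest are
\[ h(G,A)=\limsup_{n\to\infty}\frac{\log b(G,A,n)}{n}, \qquad h(G)=\inf_A h(G,A). \]
When $h(G)>0$, the group has uniform exponential growth. Eskin, Mozes and Oh established this for linear groups of exponential growth in characteristic zero \cite{EMO}. Breuillard then showed that a linear group which is not virtually solvable contains a free pair whose length is bounded in terms of the dimension \cite{Br}. The counterpart for mapping class groups is due to Mangahas, and the purpose of this note is to give it an elementary proof.

\begin{thm}[Mangahas \cite{Ma}]\label{uueg}
For each compact orientable surface $S$ there are constants $w$ and $r>0$ such that every finitely generated $G<\Mod{S}$ which is not virtually abelian has the following properties.
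\begin{itemize}
\item \emph{(Short independent words)} For each finite generating set $A$ of $G$, there are two elements of $A$-length less than $w$ that generate a free group of rank two.
\item \emph{(Uniform uniform exponential growth)} $h(G)>r$.
\end{itemize}
\end{thm}

The original proof treats pseudo-Anosovs by quoting a theorem of Fujiwara \cite{Fu}. That theorem rests on the hyperbolicity of the curve complex, on a lower bound for translation lengths there \cite{MM}, and on Bowditch's acylindricity theorem \cite{Bo}. The remaining cases use subsurface projections, Behrstock's inequality \cite{Be}, and an analysis of how the supports of two mapping classes meet. Later work keeps this foundation. Webb proved acylindricity combinatorially, by way of tight geodesics \cite{We}. The short argument of Przytycki and Sisto gives weak proper discontinuity, which is not uniform over all pseudo-Anosovs \cite{PS}. Acylindricity can be avoided if one wants only free semigroups \cite{BF}, but for free subgroups Abbott, Ng and Spriano again invoke Fujiwara's theorem \cite{ANS}. Ping-pong in Teichm\"uller space gives exponents that depend on the stretch factors \cite{AAS}.

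None of these results is used here. Given noncommuting pure mapping classes $a$ and $b$, we play ping-pong with $a$ and a conjugate of $a$. There are two cases:
\begin{itemize}
\item[(a)] $b$ moves a reducing curve of $a$;
\item[(b)] $b$ fixes all these curves, but moves the laminations of a pseudo-Anosov piece of $a$.
\end{itemize}
Two observations make this work. First, if a pseudo-Anosov has stretch factor $L$, an estimate that loses a bounded power of $L$ costs only a bounded number of iterates. Up to such losses, its flat metric computes intersection numbers much as on a torus. This settles case (a), apart from a short argument for twists, and reduces case (b) to bounding the overlap of two axes. Second, an axis determines an \emph{integer} attached to each curve, and two axes give exactly the same integers along a long overlap. Counting curves then forces the two maps to commute, in the spirit of the Fine--Wilf theorem on periodic words \cite{FW}.

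Several ingredients are borrowed. The passage to a pair of pure classes is Mangahas's. The ping-pong sets in case (a) are Hamidi-Tehrani's \cite{HT}, and the use of three crossings there comes from Leininger's proof of Behrstock's inequality, recorded in \cite{Ma}. Transition matrices of bounded size are a standard source of uniform constants \cite{Pe,MM}, and our ``level'' is the balance time of \cite{MM}. Lemma \ref{inter}(i) is essentially Proposition 3.1 of Margalit, Strenner, Taylor and Yurtta\c{s} \cite{MSTY}; we prove it along the way. Bounding an overlap by examining commutators is also Fujiwara's strategy, and the count in Section \ref{overlap} adapts a familiar device for two-ended groups.

\section{Preliminaries}

\subsection{Pure mapping classes.}

Isotopies may rotate boundary components, which we regard as punctures. We take $S$ connected with $\chi(S)<0$. Nothing is lost: the torus has the same mapping class group as the once-punctured torus, the other excluded connected surfaces have finite groups, and for disconnected $S$ one applies Lemma \ref{main} on a component. A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves, and $i(\cdot,\cdot)$ is the geometric intersection number. Let $\xi$ be the largest number of distinct disjoint curves on $S$. The components of the complement of a multicurve are its \emph{pieces}.

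Let $\Gamma(S)$ be the finite-index subgroup of $\Mod{S}$ acting trivially on $H_1(S;\Z/3\Z)$. We use the following classical facts; see \cite{I}, and also \cite{MP} for (iii).

\begin{thm}[Thurston's classification and pure classes]\label{pure}\mbox{}
\begin{itemize}
\item[(i)] Each $a\in\Gamma(S)$ fixes every curve of some multicurve $C$, possibly empty, and acts on each piece as the identity or as a pseudo-Anosov.
\item[(ii)] A curve periodic under $b\in\Gamma(S)$ is fixed by $b$. If a subgroup of $\Gamma(S)$ fixes every curve of a multicurve, then it preserves each piece $Y$ and each end of $Y$, and its image in $\Mod{Y}$ is torsion-free.
\item[(iii)] Let $\lambda^\pm$ be the measured laminations of a pseudo-Anosov on $Y$. The stabilizer in $\Mod{Y}$ of the pair $\{[\lambda^+],[\lambda^-]\}$ of projective classes is virtually cyclic. If $b$ is outside it, all four numbers $i(\lambda^\pm,b\lambda^\pm)$ are positive.
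\end{itemize}
\end{thm}

We always take $C$ minimal and call its curves the \emph{reducing curves} of $a$. Then $a$ twists nontrivially about any reducing curve that borders no pseudo-Anosov piece.

\subsection{The flat metric of a pseudo-Anosov.}\label{flat}

Put $k=81\chi(S)^2$. In this subsection $Y$ is $S$ or a piece of $S$, and $a$ is the $k$th power of a pseudo-Anosov $f$ on $Y$. Let $L$ be the stretch factor of $a$.

There is a singular flat metric on $Y$ in which $a$ is affine, multiplying horizontal lengths by $L$ and vertical lengths by $1/L$. Its horizontal and vertical foliations correspond to $\lambda^+$ and $\lambda^-$. They are minimal and contain no saddle connections. Punctures count as singular points. The metric completion $\hY$ of the universal cover is CAT(0), with angle at least $3\pi$ at each singular point. A \emph{segment} is straight, and a \emph{rectangle} has horizontal and vertical sides; neither has singular points in its interior. A \emph{translate} is an image under a deck transformation.

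The \emph{width} $u$ and \emph{height} $v$ of a path are its total horizontal and vertical variation. The following facts are standard \cite{FLP,MT}.
\begin{itemize}
\item Among paths in $\hY$ with given endpoints, the geodesic has least width and least height. So does a horizontal segment followed by a vertical one.
\item Each curve, and each essential arc between punctures, has a geodesic representative made of saddle connections, which we always use. For curves, $u(x)=i(x,\lambda^-)$ and $v(x)=i(x,\lambda^+)$. These formulas extend $u,v$ to measured laminations.
\item A transverse crossing of two geodesics at a nonsingular point cannot be removed by homotopy. Such crossings therefore bound intersection numbers from below.
\item At each passage through a singular point, a simple curve winds at most once around it.
\end{itemize}
The \emph{level} of a segment, curve, union of arcs or measured lamination is
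\[ t=\tfrac12\log_L(u/v). \]
Thus $t(ax)=t(x)+1$, and a segment has slope $\pm L^{-2t}$. Slopes below are taken in absolute value.

We write $P\preceq Q$ if $P\le L^{c}Q$ for an \emph{absolute} constant $c$, and $P\asymp Q$ if also $Q\preceq P$. The constants in $O(1)$ are absolute too. The next lemma shows that $L\ge3$, so $\preceq$ absorbs numerical factors.

\begin{lmm}[Tiling]\label{tiling}
After rescaling the two directions, $Y$ is tiled by $d$ rectangles, where $3\le d\le L$, all with side lengths in $[1/L,1]$. In particular $i(\lambda^+,\lambda^-)=\mathrm{area}(Y)\asymp1$. Moreover:
\begin{itemize}
\item[(i)] a path in $\hY$ joining distinct singular points has $uv\ge L^{-3}$;
\item[(ii)] a horizontal and a vertical segment in $Y$ meet if the product of their lengths is at least $L^4$.
\end{itemize}
\end{lmm}

\noindent\textbf{Proof.} We use the usual Markov partition. Let $V_0$ consist of the initial segments, of one generic length, of all vertical prongs. Follow each horizontal prong until it first hits $V_0$, obtaining a graph $H$. Then prolong the segments of $V_0$ until they next hit $H$, obtaining $V$. By construction $f(H)\supset H$ and $f(V)\subset V$.

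If there are $m$ horizontal prongs, the regions complementary to $H\cup V$ have $6m$ corners in all, each a right angle. By Gauss--Bonnet and minimality they are rectangles $R_1,\dots,R_d$, with $d=3m/2\ge3$. The Euler--Poincar\'e formula gives $m\le6|\chi(Y)|$, so $d^2\le k$.

Each $f(R_i)$ runs through tiles from one vertical side to the other. The matrix counting these passages is primitive, since long horizontal segments meet every tile. By Wielandt's theorem, a primitive $d\times d$ matrix has all powers from the $d^2$th onward positive \cite[\S8.5]{HJ}. So every $a(R_i)$ runs through every $R_j$. Writing $u(R)$ and $v(R)$ for side lengths, we get
\[ L\,u(R_i)\ge\sum_j u(R_j), \qquad v(R_i)/L\le v(R_j). \]
Hence $L\ge d$. Rescale so that the largest width and the largest height are $1$; all side lengths then lie in $[1/L,1]$.

Singular points occur only at corners of tiles, so every saddle connection has $u\ge1/L$ or $v\ge1/L$. Applying a power of $a$, we may assume $L^{-2}\le u<L^{-1}$, and then $uv\ge L^{-3}$. Passing to the geodesic gives (i).

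For (ii), apply a power of $a$ so that the vertical segment has length at least $2$ and the horizontal one at least $2L$. The first crosses some $R_j$ from top to bottom. The second runs the whole width of some $a(R_i)$, and so crosses $R_j$ from side to side. \QED

We will use (i) in the following form. Let $\sigma\subset\hY$ be a nonvertical segment with no singular points, and suppose $v(\sigma)\le\eta$ and $3\eta\,u(\sigma)<L^{-3}$. Then
\begin{equation}\label{strip}
\text{at most one vertical path of length $\eta$ issuing from $\sigma$ meets a singular point.}
\end{equation}
Indeed, two such paths would meet distinct singular points, as $\hY$ has no geodesic bigons. These points would be joined by a path of width at most $u(\sigma)$ and height at most $3\eta$.

\begin{lmm}[Crossing a rectangle]\label{cross}
For each $e\ge1$ there is $N(e)$, depending only on $e$, with this property. If $R\subset\hY$ is a rectangle with side lengths in $[L^{-e},L^e]$, and $\sigma$ is a saddle connection with $t(\sigma)\ge N(e)$, then at least $L^{-N(e)}u(\sigma)$ translates of $\sigma$ run through $R$ from one vertical side to the other. The same holds with the two directions exchanged.
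\end{lmm}

\noindent\textbf{Proof.} Let $I$ be the middle third of the vertical midline of $R$, and $I_0$ the middle third of $I$. The slope of $\sigma$ is $L^{-2t(\sigma)}$, and $u(\sigma)\ge L^{t(\sigma)-3/2}$ by Lemma \ref{tiling}(i). So if $N(e)$ is large, we can cover half of $\sigma$ by disjoint interior subsegments of width $3L^4/|I_0|$, whose common height $\eta$ is at most $|I_0|$ and small enough for \eqref{strip}.

The first or last third of each subsegment is then the midline of a flat parallelogram with vertical sides of length $2\eta$. This parallelogram contains a horizontal segment of length $L^4/|I_0|$, some translate of which meets $I_0$ by Lemma \ref{tiling}(ii). The corresponding translate of the subsegment meets $I$. As $\sigma$ is nearly horizontal and ends only at singular points, that translate of $\sigma$ runs through $R$. It meets $I$ just once, so different subsegments give different translates. \QED

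From now on $N$ denotes a sufficiently large absolute constant.

\begin{lmm}[Intersection numbers]\label{inter}
Let each of $x,y$ be a curve or a finite union of disjoint essential arcs.
\begin{itemize}
\item[(i)] Every saddle connection of $x$ has level $t(x)+O(1)$.
\item[(ii)] If $t(x)\ge t(y)+N$, then $i(x,y)\succeq u(x)v(y)$, and each saddle connection of $x$ crosses each saddle connection of $y$ at least three times.
\item[(iii)] For curves, $i(x,y)\preceq u(x)v(y)+v(x)u(y)$. Also, a segment of length $\preceq1$ in a nonsingular horizontal leaf crosses $x$ at most $\preceq u(x)+v(x)$ times.
\end{itemize}
The two bounds on $i(x,y)$ hold for measured laminations as well.
\end{lmm}

\noindent\textbf{Proof.} Suppose saddle connections $\sigma,\tau$ have $t(\sigma)-t(\tau)\ge2N(1)+1$. After applying a power of $a$, we have $t(\sigma)\ge N(1)$ and $t(\tau)\le-N(1)$. By Lemma \ref{cross} and Lemma \ref{tiling}(i), the number of times they cross in a single tile is
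\[ \succeq u(\sigma)v(\tau)\ge L^{t(\sigma)-t(\tau)-3}. \]
The saddle connections of $x$ do not cross one another, so their levels agree up to $O(1)$. Since $t(x)$ lies between the least and the greatest of these levels, (i) follows. Summing over $\sigma$ and $\tau$ gives (ii).

For (iii), note that a nonhorizontal segment of length less than $L^{-5}$ meets $H$ at most once. Otherwise, since $H$ has total length at most $d\le L$, Lemma \ref{tiling}(i) shows that the two prongs met in $\hY$ start at the same singular point; but then the segment is horizontal. The same applies to $V$. Replace the passages of $x$ through singular points by small detours, each crossing $\preceq1$ prongs. Saddle connections have length at least $1/L$, so $H\cup V$ now cuts $x$ into $\preceq u(x)+v(x)$ arcs. It cuts the given horizontal segment into $\preceq1$ arcs, which proves the second claim. Two arcs in a tile can be made to cross at most once, so
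\[ i(x,y)\preceq\bigl(u(x)+v(x)\bigr)\bigl(u(y)+v(y)\bigr). \]
By symmetry and by applying a power of $a$, we may assume $t(x)\ge-1$ and $t(y)\le1$. The right side is then $\preceq u(x)v(y)$.

The bounds pass to measured laminations because weighted curves are dense and $i$ is continuous. \QED

\subsection{Ping-pong and growth.}

Suppose a group acts on a set with nonempty disjoint subsets $X,X'$, and that $g^nX'\subset X$ and $g'^nX\subset X'$ for all $n\ne0$. The ping-pong lemma says that $\grp{g,g'}\cong F_2$. If $g$ and $g'$ have $A$-length less than $w$, counting reduced words in them gives $h(G,A)\ge(\log3)/w$.

\section{Short words from conjugates}\label{proofs}

\noindent The theorem reduces to a statement about two elements.

\begin{lmm}[Main lemma]\label{main}
There is an integer $p$, equal to an absolute constant times $\chi(S)^2$, such that for any noncommuting $a,b\in\Gamma(S)$ we have
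\[ \grp{a^p,\,b^ja^pb^{-j}}\cong F_2 \quad\text{for some } 1\le j\le\xi. \]
\end{lmm}

\noindent\textbf{Proof of Theorem \ref{uueg}.} Let $\ell=2[\Mod{S}:\Gamma(S)]-1$. Schreier's method gives generators of $G\cap\Gamma(S)$ with $A$-length at most $\ell$ \cite[Lemma 3.4]{SW}. This finite-index subgroup of $G$ is not abelian, so two of those generators do not commute. The main lemma now shows that $w=(p+2\xi)\ell+1$ and $r=1/w$ will do. \QED

We take the two cases of the introduction in turn.

\begin{prp}[Crossing reducing curves]\label{reducible}
Let $a$ be the $k$th power of an element of $\Gamma(S)$, let $\alpha$ be a reducing curve of that element, and let $g\in\Mod{S}$ satisfy $i(\alpha,g\alpha)>0$. Then $\grp{a^n,ga^ng^{-1}}\cong F_2$ for all $n\ge2N+2$.
\end{prp}

\noindent\textbf{Proof.} We will find a multicurve $\beta$ containing $\alpha$ and fixed by $a$, and a real function $t$ on the curves crossing $\beta$, such that
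\begin{equation}\label{drift}
|t(a^nx)-t(x)|\ge|n|-2, \qquad\quad |t(x)-t(y)|\ge N\ \Longrightarrow\ i(x,y)>i(x,\beta).
\end{equation}
Granting this, put $\beta'=g\beta$ and define sets of curves
\[ X=\{x: i(x,\beta)<i(x,\beta')\}, \qquad X'=\{x: i(x,\beta')<i(x,\beta)\}. \]
They are disjoint, and contain $\alpha$ and $g\alpha$ respectively. If $x\in X'$, then $i(x,g\alpha)<i(x,\beta)$, so $|t(x)-t(g\alpha)|<N$. For $|n|\ge2N+2$ it follows that $|t(a^nx)-t(g\alpha)|\ge N$, and hence $a^nx\in X$. Symmetrically $ga^ng^{-1}X\subset X'$, and ping-pong applies.

Suppose first that $\alpha$ borders a pseudo-Anosov piece $Y$. Let $\beta$ consist of the reducing curves bordering $Y$, and let $t(x)$ be the level of the union of arcs $x\cap Y$. Then $t(ax)=t(x)+1$. There are at least $i(x,\beta)/2$ such arcs. If $|t(x)-t(y)|\ge N$, each crosses $y$ three times or more, by Lemma \ref{inter}(ii). This proves \eqref{drift}.

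Otherwise $a$ is the identity on the pieces next to $\alpha$, and twists about $\alpha$. Put $\beta=\alpha$. Choose a hyperbolic metric, and lift $\alpha$ to the imaginary axis $\tilde\alpha$ of the upper half-plane, with stabilizer generated by $T(z)=\kappa z$. A geodesic crossing $\tilde\alpha$ has endpoints $-\kappa^{\theta_-}$ and $\kappa^{\theta_+}$. Call $\theta_-,\theta_+$ its coordinates and $\theta_+-\theta_-$ its slant. The map $T$ adds $1$ to both coordinates, and two geodesics cross when their coordinates are in opposite orders. So the lifts of a curve $x$ that cross $\tilde\alpha$ have slants within $1$ of each other. Let $t(x)$ be the largest of these slants.

Some lift of $a$ commutes with $T$, fixes a negative real number, and agrees with $T^m$ at a positive real number, where $m\ne0$ is the amount of twisting. Its $n$th power changes $\theta_-$ by less than $1$, and changes $\theta_+$ by $nm$ with error less than $1$. This is the first half of \eqref{drift}.

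Now let $|t(x)-t(y)|\ge5$, and let $\tilde x$ be any lift of $x$ crossing $\tilde\alpha$. At least two lifts $\tilde y$ of $y$ cross $\tilde\alpha$ with both coordinates differing from those of $\tilde x$ by $1$ or more, in opposite directions. Each of them crosses $\tilde x$. Any other lift of $\alpha$ is disjoint from its image under $T$, so it spans less than one unit of coordinate and cannot cross both $\tilde x$ and $\tilde y$. Thus the pair $(\tilde x,\tilde y)$ determines $\tilde\alpha$, and pairs that are distinct modulo $T$ give distinct points of $x\cap y$. Hence $i(x,y)\ge2\,i(x,\alpha)$. \QED

For case (b), let $a$ and $Y$ be as in Section \ref{flat}. Let $b\in\Mod{Y}$ lie outside the stabilizer of $\{[\lambda^+],[\lambda^-]\}$, and suppose $\grp{a,b}$ is torsion-free. Put $a'=bab^{-1}$, and let $\mu^\pm$, $u'$, $v'$, $t'$ be for $a'$ what $\lambda^\pm$, $u$, $v$, $t$ are for $a$. Lemma \ref{inter} holds for $a'$ with the same $L$.

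Inverting $a'$ exchanges $\mu^+$ and $\mu^-$. Multiplying $\lambda^+$ and dividing $\lambda^-$ by one constant merely shifts $t$, and leaves the bounds on $i(x,y)$ in Lemma \ref{inter} unchanged; the same goes for $\mu^\pm$. By these operations and Theorem \ref{pure}(iii), we may arrange that
\[ i(\lambda^+,\mu^-)=i(\lambda^-,\mu^+)=q, \qquad i(\lambda^+,\mu^+)=i(\lambda^-,\mu^-)=qL^{-2K}, \]
with $q>0$ and $K\ge0$. Then
\[ t(\mu^\pm)=t'(\lambda^\pm)=\pm K. \]
One may think of the axes of $a$ and $a'$ as running together for about $2K$ periods. The following is proved in Section \ref{overlap}.

\begin{prp}[Bounded overlap]\label{bounded}
$K=O(1)$.
\end{prp}

\begin{prp}[Pseudo-Anosovs]\label{pA}
For $a,b$ as above, $\grp{a^n,ba^nb^{-1}}\cong F_2$ whenever $n$ exceeds an absolute constant.
\end{prp}

\noindent\textbf{Proof.} Lemma \ref{inter}(iii) gives $1\asymp i(\mu^+,\mu^-)\preceq q^2$. By Proposition \ref{bounded}, all four numbers $i(\lambda^\pm,\mu^\pm)$ are therefore $\succeq1$. For a constant $M\ge K+N$, define sets of curves
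\[ X=\{x:|t(x)|\ge M\}, \qquad X'=\{x:|t'(x)|\ge M\}. \]
Both are nonempty. If $t(x)\ge M$, Lemma \ref{inter}(ii) gives $i(x,\mu^\pm)\succeq u(x)v(\mu^\pm)\succeq u(x)$. If $t(x)\le-M$, it gives $i(x,\mu^\pm)\succeq v(x)$. So on $X$,
\[ \min(u',v')\succeq\max(u,v)\ge L^{2M}\min(u,v), \]
with an implied constant independent of $M$. Fix an absolute $M$ so large that $\min(u',v')>\min(u,v)$ on $X$. By symmetry the opposite inequality holds on $X'$, so $X$ and $X'$ are disjoint. Thus $|t|<M$ on $X'$, and $a^nX'\subset X$ for $|n|\ge2M$. Likewise $a'^nX\subset X'$. \QED

\noindent\textbf{Proof of Main Lemma.} Let $p$ be $k$ times a large absolute integer. Suppose $b$ moves a reducing curve $\alpha$ of $a$. The curves $\alpha,b\alpha,\dots,b^\xi\alpha$ are distinct by Theorem \ref{pure}(ii), so two of them cross. Then $i(\alpha,b^j\alpha)>0$ for some $1\le j\le\xi$, and Proposition \ref{reducible} applies to $a^k$.

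Suppose instead that $b$ fixes every reducing curve, so that $\grp{a,b}$ has a torsion-free image on each piece. If on some pseudo-Anosov piece of $a$ the class $b$ moves the pair $\{[\lambda^+],[\lambda^-]\}$, then $a^p$ and $ba^pb^{-1}$ restrict to a free pair there, by Proposition \ref{pA}. They are then a free pair in $\Mod{S}$.

If not, the image of $\grp{a,b}$ on each pseudo-Anosov piece $Y$ is torsion-free and virtually cyclic, hence cyclic. Choose a map $f_Y$ supported in $Y$ that represents a generator. Then $a$ is a product of powers of the $f_Y$ and twists about reducing curves, while $b$ is such a product times a map supported in the remaining pieces. So $a$ and $b$ commute, contrary to hypothesis. \QED

\section{Long overlaps}\label{overlap}

\noindent It remains to prove Proposition \ref{bounded}. The estimates so far are coarse, and to conclude that two maps commute we need something exact.

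Fix a complete hyperbolic metric of finite area on $Y$. For a curve $\gamma$ and laminations $\nu,\nu'$, choose a lifted leaf of $\nu$ and a lifted leaf of $\nu'$, and count the lifts of $\gamma$ that cross both. Let $s(\gamma;\nu,\nu')$ be the supremum of this count over all choices. Crossing is determined by endpoints at infinity, so $s$ is invariant under $\Mod{Y}$. In particular
\[ s(\gamma)=s(\gamma;\lambda^+,\lambda^-) \qquad\text{and}\qquad s'(\gamma)=s(\gamma;\mu^+,\mu^-) \]
are invariant under $a$ and $a'$ respectively.

\begin{lmm}[Shared lifts]\label{shared}
For every curve $\gamma$:
\begin{itemize}
\item[(i)] $s(\gamma)^2\asymp u(\gamma)v(\gamma)$;
\item[(ii)] if $\nu,\nu'$ are measured laminations without closed leaves, $t(\nu)\ge t(\gamma)+N$ and $t(\nu')\le t(\gamma)-N$, then $s(\gamma;\nu,\nu')\ge s(\gamma)$.
\end{itemize}
\end{lmm}

\noindent\textbf{Proof.} The statement is unaffected by the rescaling in Section \ref{proofs}, so we use the metric of Lemma \ref{tiling}. By Lemma \ref{inter}(i), after applying a power of $a$ all saddle connections of $\gamma$ have level between $N(1)$ and $O(1)$. Their slopes are then $\asymp1$, and $u(\gamma)\asymp v(\gamma)$. Crossing is an open condition, so $s(\gamma)$ can be computed in $\hY$ using nonsingular horizontal and vertical lines.

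By Lemma \ref{cross}, $\succeq u(\gamma)$ lifts of $\gamma$ run through a given tile from side to side. A vertical line through the tile meets them all. Each gains height $\succeq1$ in the tile, so some horizontal line meets $\succeq u(\gamma)$ of them. Thus $s(\gamma)\succeq u(\gamma)$.

Conversely, take any finite family of lifts meeting both a horizontal line $l$ and a vertical line $l'$. Let $J\subset l$ be the shortest segment meeting every member. We claim that $|J|\preceq1$. Draw a nonsingular vertical line $l''$ through the middle third of $J$. It meets one of the two lifts through the ends of $J$, for otherwise it would separate them and $l'$ would have to cross it. That lift, together with $l$ and $l''$, bounds a right triangle whose horizontal leg has length at least $|J|/3$.

By Gauss--Bonnet this triangle has no singular point inside. A vertical segment raised from the horizontal leg, at distance $\delta$ from its acute end, cuts off a part of the hypotenuse of width $\delta$ and of height equal to its own length. That length is therefore $\succeq\delta$. So the triangle contains a rectangle of width $|J|/6$ and height $\succeq|J|$. But rectangles have area at most $2L^4$, by Lemma \ref{tiling}(ii) applied to the horizontal midline and an initial segment of a vertical prong. This proves the claim. Lemma \ref{inter}(iii) now gives $s(\gamma)\preceq u(\gamma)$, completing (i).

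For (ii), take the family to have $s(\gamma)$ members, and lengthen $J$ by $1$ at each end. By \eqref{strip}, for a small enough $\eta\asymp1$, the segment $J$ is a side of a rectangle $R$ of height $\eta$. As slopes are $\succeq1$, we can also ensure that each member of the family runs through $R$ from one horizontal side to the other. By Lemmas \ref{cross} and \ref{inter}(i), a curve $x$ whose level exceeds an absolute constant has $\succeq u(x)$ lifts running through $R$ between its vertical sides. All of these cross the whole family.

Now approximate $\nu$ by weighted curves. If $s(\gamma)\ge2$, the two outermost members of the family cut off disjoint closed intervals at infinity, and the geodesics joining these intervals form a compact set $Z$. Measured laminations converge weakly as measures on the space of geodesics \cite{Bon}, so $\nu(Z)\succeq u(\nu)>0$. No leaf of $\nu$ is asymptotic to a lift of $\gamma$, since $\nu$ has no closed leaves. Hence some leaf of $\nu$ crosses the whole family. If $s(\gamma)=1$, the same follows from $i(\nu,\gamma)>0$. Exchanging the two directions, some leaf of $\nu'$ crosses the whole family too. \QED

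\noindent\textbf{Proof of Proposition \ref{bounded}.} We assume that $K$ is large compared with the absolute constants $N$, $D$ and $E$ below, and derive a contradiction.

\smallskip
\emph{Step 1: both maps preserve $s$ along the overlap.} Let $\gamma$ be a curve with $|t(\gamma)|\le K-N$. Lemma \ref{inter}(ii) and (iii) give
\[ v'(\gamma)=i(\mu^+,\gamma)\asymp q\,v(\gamma), \qquad u'(\gamma)=i(\gamma,\mu^-)\asymp q\,u(\gamma). \]
So $t'(\gamma)=t(\gamma)+O(1)$, and Lemma \ref{shared}(ii) gives $s'(\gamma)\ge s(\gamma)$. The same holds with $a$ and $a'$ exchanged. Hence $s=s'$ and $t=t'+O(1)$ wherever either $|t|$ or $|t'|$ is at most $3K/4$. Since $a'$ preserves $s'$ and adds $1$ to $t'$, there is an absolute constant $D$ such that, for $g\in\{a^{\pm1},a'^{\pm1}\}$ and $|t(\gamma)|\le K/2$,
\begin{equation}\label{window}
s(g\gamma)=s(\gamma), \qquad |t(g\gamma)-t(\gamma)|\le D.
\end{equation}

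\smallskip
\emph{Step 2: a rank function.} Fix a value $s_0$ of $s$, and let $B$ be the set of curves with $s=s_0$. By Lemma \ref{shared}(i), $u\asymp s_0L^{t}$ and $v\asymp s_0L^{-t}$ on $B$. Only finitely many curves have flat length below a given bound, so each bounded range of levels contains finitely many curves of $B$. Each range of length $1$ contains at least one, as $B$ is $a$-invariant.

For $\gamma,\delta\in B$, Lemma \ref{inter} gives $i(\gamma,\delta)\preceq s_0^2L^{|t(\gamma)-t(\delta)|}$, and the reverse bound when $|t(\gamma)-t(\delta)|\ge N$. So there are a threshold $\Theta$ and an absolute constant $E$ with
\[ |t(\gamma)-t(\delta)|\ge E\ \Longrightarrow\ i(\gamma,\delta)\ge\Theta\ \Longrightarrow\ |t(\gamma)-t(\delta)|>2D. \]
Define the \emph{past} of $\gamma\in B$ to be
\[ P(\gamma)=\{\delta\in B:\ i(\gamma,\delta)\ge\Theta,\ t(\delta)<t(\gamma)\}. \]
It contains every curve of $B$ of level at most $t(\gamma)-E$, and none of level at least $t(\gamma)$. Any two pasts thus differ by a finite set, and there is a function $\rho:B\to\Z$ with
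\[ \rho(\gamma)-\rho(\gamma')=|P(\gamma)\setminus P(\gamma')|-|P(\gamma')\setminus P(\gamma)|. \]
If $t(\gamma)\ge t(\gamma')+E$, then $P(\gamma)\supsetneq P(\gamma')$, so $\rho(\gamma)>\rho(\gamma')$. Each fiber of $\rho$ therefore lies in a range of levels of length $E$, and is finite.

\smallskip
\emph{Step 3: the commutator preserves rank.} Let $g\in\{a^{\pm1},a'^{\pm1}\}$. It preserves intersection numbers, and by \eqref{window} it cannot reverse a difference of levels greater than $2D$. So for $\gamma,\delta\in B$ with levels in $[-K/2,K/2]$, we have $g\gamma,g\delta\in B$ and
\[ \delta\in P(\gamma)\iff g\delta\in P(g\gamma). \]
Let $\gamma,\gamma'\in B$ have levels in $[-K/4,K/4]$. All curves in $P(\gamma)\setminus P(\gamma')$ and in $P(g\gamma)\setminus P(g\gamma')$ have $|t|\le K/4+D+E\le K/2$. So $g$ and $g^{-1}$ are inverse bijections between these two sets. It follows that $\rho(g\gamma)-\rho(\gamma)$ takes a single value on the curves of $B$ with $|t|\le K/4$, and the value for $g^{-1}$ is its negative. Hence the commutator $c=aa'a^{-1}a'^{-1}$ maps the curves of $B$ with $|t|\le K/8$ into $B$ and preserves their rank.

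If $\gamma\in B$ and $|t(\gamma)|\le K/16$, then $c$ maps the finite fiber of $\rho$ through $\gamma$ into itself, so $\gamma$ is periodic under $c$. Choose two such curves whose levels differ by at least $2N$. By Lemma \ref{inter}(ii) every curve crosses one of them, so they fill $Y$. A mapping class fixing two curves that fill has finite order. Thus $c$ has finite order, and $c=1$ because $\grp{a,b}$ is torsion-free.

So $a$ commutes with $a'$, and therefore fixes $[\mu^+]$. This is impossible, since $t(\mu^+)=K$ and $t(a\mu^+)=K+1$. \QED

\begin{rmk}
The surface enters the power $p$ only through Wielandt's exponent $k$, which is why $p$ is quadratic in $\chi(S)$. The constant $w$ is much larger, since it includes the index of $\Gamma(S)$. Some dependence on $S$ is unavoidable: Theorem 1.2 of \cite{Ma}, which we do not reprove, gives surfaces along which $w\to\infty$ and $r\to0$.
\end{rmk}

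\end{document}
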